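\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\eps}{\varepsilon}

\title[Finitary isomorphisms of Markov and renewal processes]{Finitary isomorphisms of Markov processes and heavy-tailed renewal point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a non-constant stationary Markov process on a Polish space is finitarily isomorphic to a Poisson point process if and only if it is exponentially $\beta$-mixing. For reversible processes, the isomorphism can be chosen to commute with reflections. This extends Spinka's theorem on renewal point processes and answers his question on reflection-equivariance. An example shows that the Markov property cannot be dropped. We also determine which renewal point processes are finitarily isomorphic to a given one with regular heavy tails, such as Pareto, lognormal or Weibull tails.
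\end{abstract}

\maketitle

\section{Introduction and main results}

From the point of view of Ornstein theory, Poisson point processes, finite-state Markov chains and reflected Brownian motions are all the same object: they are Bernoulli flows of infinite entropy, and there is only one such flow up to isomorphism~\cite{Orn,OS}. A finer classification arises when the isomorphism has to be computed from local observations. A factor map is \textbf{finitary} if the output on a bounded interval can be read off from the input on a random bounded interval. A \textbf{finitary isomorphism} is an isomorphism which is finitary in both directions.

Soo and Wilkens~\cite{SW} constructed finitary isomorphisms between Poisson point processes of different intensities. Soo~\cite{Soo} treated a class of finite-state chains, and Kosloff and Soo~\cite{KoS} treated Brownian motions on intervals of commensurable lengths. These results were subsumed, as far as translations of the line are concerned, by the following theorem and its extension to regenerative processes. The \textbf{jump distribution} of a renewal point process is the law of the distance between consecutive points. It is \textbf{spread out} if one of its convolution powers has a non-zero absolutely continuous component.

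\begin{thm}[Spinka~\cite{Sp}]\label{thm:spinka}
The stationary renewal point processes that are finitarily isomorphic to a Poisson point process are exactly those whose jump distribution is spread out and has exponential tails.
\end{thm}

Our first result replaces renewal processes by arbitrary Markov processes. Throughout, a \textbf{Markov process} is a stationary process $X=(X_t)_{t\in\R}$ in a Polish space, right-continuous with left limits, whose past and future at each fixed time $t$ are conditionally independent given $X_t$. We assume no strong Markov property, transition density or recurrent state. The process is \textbf{non-constant} if the law $\pi$ of $X_0$ is not a point mass. It is \textbf{reversible} if $(\sigma X_{-t})_t$ has the finite-dimensional distributions of $X$, where $\sigma$ is a given continuous involution of the state space, usually the identity.

For a stationary process, let $\beta(t)$ be the total variation distance between the joint law of its restrictions to $(-\infty,0]$ and $[t,\infty)$ and the product of their laws. The process is \textbf{exponentially $\beta$-mixing} if $\beta(t)\le Ce^{-ct}$ for some $C,c>0$. For a Markov process, $\beta(t)$ is simply the distance between the law of $(X_0,X_t)$ and $\pi\otimes\pi$.

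\begin{thm}\label{thm:markov}
For a non-constant Markov process $X$, the following are equivalent:
\begin{enumerate}
\item[(a)] $X$ is finitarily isomorphic to every Poisson point process;
\item[(b)] $X$ is a finitary factor of some Poisson point process;
\item[(c)] $X$ is exponentially $\beta$-mixing.
\end{enumerate}
If these hold and $X$ is reversible, then the isomorphism in \textup{(a)} can be chosen to commute with all isometries of $\R$.
\end{thm}

The isomorphisms of~\cite{Sp} use the direction of time, and it is asked at the end of Section~3 there whether they can be made reflection-equivariant. A renewal point process can be encoded by a reversible Markov process, so the answer is positive in the whole range of Theorem~\ref{thm:spinka}.

\begin{thm}\label{thm:reflection}
If the jump distribution of a stationary renewal point process is spread out and has exponential tails, then the process admits an isometry-equivariant finitary isomorphism to every Poisson point process.
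\end{thm}

One would like the implications from (b) or (c) to (a) to hold for all non-trivial processes. They do not, even under both hypotheses together with a third necessary condition.

\begin{thm}\label{thm:example}
There is an exponentially $\beta$-mixing marked point process which is a finitary factor of a Poisson point process and has a Poisson point process as a finitary factor, but is not finitarily isomorphic to a Poisson point process.
\end{thm}

Theorem~\ref{thm:spinka} describes one finitary isomorphism class of renewal point processes. Our last result describes a large family of others. A \textbf{profile} is a function
\[ \gamma(t)=(1+t)^{-\kappa}e^{-\psi(t)},\qquad t\ge0, \]
where $\kappa>2$ and $\psi$ is continuous, concave and non-decreasing, with $\psi(0)=0$ and $\psi(t)=o(t)$. A jump distribution $T$ \textbf{has profile $\gamma$} if $\Pr(t<T\le t+1)/\gamma(t)$ is bounded away from $0$ and $\infty$ for large $t$. Pareto distributions of finite mean, lognormal distributions and Weibull distributions of shape less than one all have a profile.

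\begin{thm}\label{thm:heavy}
Let $X$ and $X'$ be stationary renewal point processes with jump distributions $T$ and $T'$. Suppose that $T$ is spread out and has profile $\gamma$. Then $X'$ is finitarily isomorphic to $X$ if and only if $T'$ is spread out and
\begin{equation}\label{eq:invariant}
\frac{\Pr(T'>t)}{\E T'}=\frac{\Pr(T>t)}{\E T}+O(\gamma(t))\qquad\text{as }t\to\infty .
\end{equation}
In that case, the isomorphism can be chosen to commute with all isometries of $\R$.
\end{thm}

Thus the intensity of gaps longer than $t$, taken modulo the intensity of gaps of length about $t$, is a complete invariant. No regularity of $T'$ is assumed. We do not obtain a classification when neither jump distribution has exponential tails or a profile, or when neither is spread out.

All the isomorphisms come from one criterion, Proposition~\ref{prop:compare}. It says that two suitably marked renewal processes are isomorphic when their renewal measures, after smoothing, differ by a measure that both jump distributions can absorb. Its proof does not distinguish left from right.

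Section~\ref{sec:app} gives applications, and Section~\ref{sec:prelim} contains definitions and a discussion of earlier work. The criterion is proved in Section~\ref{sec:tilings}, and Section~\ref{sec:reduction} brings Markov processes within its reach. Theorems~\ref{thm:markov} and~\ref{thm:reflection} are proved in Section~\ref{sec:exp}, Theorem~\ref{thm:heavy} in Section~\ref{sec:heavy}, and Theorem~\ref{thm:example} in Section~\ref{sec:example}.

\section{Applications}\label{sec:app}

Kosloff and Soo~\cite[Question~2]{KoS} asked whether Brownian motion reflected in a bounded region is finitarily isomorphic to a Poisson point process. For intervals, this was proved in~\cite{Sp} using excursions from an endpoint. In higher dimensions points are not hit, but Theorem~\ref{thm:markov} still applies.

\begin{cor}
In every dimension, each of the following stationary processes admits an isometry-equivariant finitary isomorphism to every Poisson point process: Brownian motion reflected in a smooth bounded connected domain, Brownian motion on a closed connected Riemannian manifold, and the standard Ornstein--Uhlenbeck process.
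\end{cor}

Indeed, these processes are reversible, and minus the generator has discrete spectrum $0=\lambda_0<\lambda_1\le\cdots$ with $\sum_n e^{-\lambda_nt}<\infty$ for $t>0$. The density of $(X_0,X_t)$ with respect to $\pi\otimes\pi$ is at $L^2$-distance $(\sum_{n\ge1}e^{-2\lambda_nt})^{1/2}$ from $1$, so $\beta$ decays exponentially.

Without any rate of mixing, our method reduces the classification of Markov processes to that of renewal processes. The following is proved at the end of Section~\ref{sec:reduction}.

\begin{cor}\label{cor:torenewal}
Every non-constant Markov process with $\beta(t)\to0$ is finitarily isomorphic to a stationary renewal point process with an absolutely continuous jump distribution.
\end{cor}

Finally, a jump distribution with profile $\gamma$ satisfies $\Pr(T>t)/\gamma(t)\to\infty$, so Theorem~\ref{thm:heavy} has the following consequence.

\begin{cor}
Suppose that two spread-out jump distributions have a profile and coincide outside a bounded interval. Then their stationary renewal point processes are finitarily isomorphic if and only if the two distributions have the same mean.
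\end{cor}

Similarly, if $\Pr(T>t)=(t_0/t)^\alpha$ for $t\ge t_0$, with $\alpha>1$, then $\Pr(T>t)/\E T=\frac{\alpha-1}{\alpha}t_0^{\alpha-1}t^{-\alpha}$ for $t\ge t_0$. Distinct parameters $(\alpha,t_0)$ therefore give distinct classes. In contrast with the Poisson case, rescaling time always changes the class of such a process.

\section{Preliminary definitions and background}\label{sec:prelim}

\subsection{Processes and symmetries}
A \textbf{process} is a stationary random object on the line: a path, a point process with or without marks, one of the auxiliary objects of Sections~\ref{sec:tilings} and~\ref{sec:reduction}, or a tuple of these. We write $X|_I$ for its restriction to $I$ and $\theta_tX$ for the process seen from time $t$.

We work in two settings at once. In the \textbf{plain setting}, maps must commute with translations, and all mention of reflections is to be ignored. In the \textbf{symmetric setting}, laws are also invariant under the reflection $\rho$ in the origin, and maps must commute with $\rho$. On paths, it acts by $(\rho x)_t=\sigma(x_{(-t)-})$.

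A \textbf{gap} of a point process is the open interval between two consecutive points. We use standard Palm theory and the Mecke formula for Poisson processes; see~\cite{LP}. In particular, the Palm law (the law seen from a typical point) is invariant under the shift to the next point, and has the same translation-invariant null sets as the stationary law. Also, if one stationary point process injects equivariantly into another, then its intensity is no larger.

A renewal point process is encoded by $Z_t=(t-p,p'-t)$, where $p\le t<p'$ are consecutive points. This is a non-constant Markov process, and it is reversible when $\sigma$ exchanges the two coordinates. If the jump distribution is spread out and has finite mean, then the law of $Z_t$ converges in total variation to the stationary law from any initial state~\cite[Section~VII.1]{Asm}. Hence $\beta(t)\to0$ for $Z$.

\subsection{Finitary factors and isomorphisms}
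A factor map $\varphi$ is a Borel equivariant map, defined on an invariant set of full measure, which carries one law to the other. It is \textbf{finitary} if, for each $x$ in its domain and each bounded interval $I$, there is a bounded interval $J$ such that $\varphi(x')|_I=\varphi(x)|_I$ for all $x'$ in the domain with $x'|_J=x|_J$. Up to null sets, this is the requirement in~\cite{Sp} that the coding window be almost surely finite. We write $X\simeq Y$ if $X$ and $Y$ are finitarily isomorphic in the setting at hand. For instance, a renewal point process and its encoding $Z$ are isomorphic in both settings.

\begin{lemma}\label{lem:local}
Let $\varphi$ be finitary, let $X$ be a random element of its domain, stationary or not, and let $\xi$ be a function of the restriction of $\varphi(X)$ to a bounded interval. There are events $D_r$ with $\Pr(D_r)\to1$ and random variables $\xi_r$, both determined by $X|_{(-r,r)}$, such that $\xi=\xi_r$ almost surely on $D_r$.
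\end{lemma}

\begin{proof}
Let $D_r$ be the event that the conditional law of $\xi$ given $X|_{(-r,r)}$ is a point mass, and let $\xi_r$ be its location. Almost surely, for every integer $r$, the conditional law of $X$ is carried by elements of the domain that agree with $X$ on $(-r,r)$. So $D_r$ occurs for all large $r$.
\end{proof}

In particular, an event of positive probability determined by $\varphi(X)$ on a bounded interval contains, up to a null set, one determined by $X$ on a bounded interval.

Our isomorphisms are assembled from local bijections, which are supplied by the next lemma.

\begin{lemma}\label{lem:fibre}
Let $b\colon\Omega\to B$ be a Borel map between standard Borel spaces, and let $\mu$ be a probability measure on $\Omega$ whose conditional measures given $b$ are non-atomic. In the symmetric setting, suppose that a Borel involution $\rho$ acts on both spaces, commutes with $b$, preserves $\mu$ and fixes almost no point of $\Omega$. Then there is a Borel map $u\colon\Omega\to[-1,1]$, uniformly distributed and independent of $b$, such that $(b,u)$ is injective on a set of full measure and, in the symmetric setting, $u\circ\rho=-u$.
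\end{lemma}

\begin{proof}
Regard $\Omega$ and $B$ as Borel subsets of $\R$. In the plain setting, let $u(\omega)$ be the conditional distribution function given $b$, evaluated at $\omega$ and rescaled to $[-1,1]$. In the symmetric setting, let $\Omega_+$ be the set where $(b(\omega),\omega)$ precedes $(b(\rho\omega),\rho\omega)$ lexicographically. The plain case gives a map $v$ for $\mu(\cdot\mid\Omega_+)$. On $\Omega_+$, put $u=v$ where $\rho b\ne b$ and $u=(1+v)/2$ where $\rho b=b$. Extend by $u\circ\rho=-u$.
\end{proof}

Consequently, any two spaces as in the lemma with the same law of $b$ are isomorphic by a map that preserves $b$. When we apply such a map to all the pieces of a configuration, we discard the invariant null set on which some piece is exceptional.

\subsection{Background}
In discrete time, finitary isomorphisms between Bernoulli shifts and between finite-state mixing chains of equal entropy are due to Keane and Smorodinsky~\cite{KS1,KS2}. Rudolph~\cite{Rud1,Rud2} gave an abstract criterion and used it for countable-state chains with exponential return times; see~\cite{AS,Sp25} for direct approaches. Smorodinsky observed that slowly decaying return times are an obstruction (see~\cite{Ser}). Gabor~\cite{Gab} found a finitary factor of an i.i.d.\ process that is not finitarily isomorphic to one. His example exploits repeated words, and Theorem~\ref{thm:example} exploits repeated real values.

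Several of our tools are adapted from earlier work. Recoding between common renewal points goes back to~\cite{KS1,KS2}, and extracting independent marks by local resampling appears in~\cite{Ball,Soo,KoS,Sp}. Independent thinning is used to regularize jump distributions in~\cite{AS}. Matching the renewal statistics of specially chosen states is the method of~\cite{ADR,KS2,Sp25}, and related manipulations of generating functions appear in~\cite{Gom,BBG}. Proposition~\ref{prop:cuts} is a two-sided form of the splitting of Athreya--Ney and Nummelin~\cite{AN,Num}. The Banach algebra method of Section~\ref{sec:heavy} is classical in renewal theory~\cite{CNW}, and the squaring argument in Lemma~\ref{lem:wiener} is Brandenburg's~\cite{Bra}.

\section{Tilings and their renewal measures}\label{sec:tilings}

From now on, jump distributions are probability measures $F$ on $(0,\infty)$ of finite mean. The \textbf{renewal measure} $U=\sum_{n\ge0}F^{*n}$ determines $F$, as is seen by taking Laplace transforms. For measures, $\mu\lesssim\nu$ means that $\mu\le C\nu$ for some constant $C$. We write $\|\mu\|$ for the total variation norm.

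Consider a probability measure on a standard Borel space of \textbf{tiles}, each having a length, and let $F$ be the law of the length. In the symmetric setting, the space carries an involution preserving the measure and the length. The associated \textbf{tiling} is the stationary partition of $\R$ into intervals labelled by tiles of the corresponding lengths, such that the tiles are i.i.d.\ under the Palm law of the endpoints. Its restriction to an interval consists of the tiles meeting that interval and their positions. Reflection applies the involution to each tile.

A tiling is \textbf{rich} if the law of a tile given its length is non-atomic and, in the symmetric setting, almost no tile is fixed by the involution. By Lemma~\ref{lem:fibre}, applied tile by tile, all rich tilings with jump distribution $F$ are finitarily isomorphic. We denote any of them by $\cR(F)$.

\begin{lemma}\label{lem:select}
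Let $A$ and $G\neq0$ be measures on $(0,\infty)$ with $A\le G$ and $2G\le F+A$. Then $\cR(F)\simeq\cR(\tilde F)$, where $\tilde F$ is a jump distribution with renewal measure $\delta_0+A+G*G*U$.
\end{lemma}

\begin{proof}
Give each tile a left bit and a right bit, so that the tiles with bits $11$, $10$, $01$, $00$ have length measures $A$, $G-A$, $G-A$, $F-2G+A$. Add an independent uniform label in $[-1,1]$. Let the involution exchange the bits and negate the label. This defines a rich tiling with jump distribution $F$.

Select an endpoint if both bits facing it equal $1$, which has probability $\|G\|^2>0$. Merge the tiles between consecutive selected endpoints into a word. The possible words are the finite sequences of tiles that start and end with a bit $1$ and have no selected endpoint inside. Any concatenation of such words is parsed back into the same words.

Seen from a selected endpoint, the next $n$ words are distributed according to the product of the tile measures, restricted to sequences of $n$ possible words. Indeed, conditioning on the first bit contributes a factor $1/\|G\|$, and requiring a $1$ after the last word contributes a factor $\|G\|$. So the words form a tiling, which is rich because of the labels. Merging is a finitary isomorphism onto it.

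By the same cancellation, the expected counting measure of the subsequent selected endpoints is the length measure of all sequences of tiles that start and end with a $1$. This is $A+\sum_{n\ge0}G*F^{*n}*G$.
\end{proof}

For $0<p<1$, the choice $A=pF$, $G=\sqrt p\,F$ gives the renewal measure $(1-p)\delta_0+pU$ of an independent thinning. Hence
\begin{equation}\label{eq:thin}
\cR(F)\simeq\cR(F^{[p]}),\qquad F^{[p]}:=\sum_{n\ge1}p(1-p)^{n-1}F^{*n}.
\end{equation}

\begin{prop}\label{prop:compare}
Let $F,F'$ be jump distributions with renewal measures $U,U'$. Suppose that there are non-zero finite measures $g,G,G'$ on $(0,\infty)$ and $p\in(0,1)$ such that
\begin{enumerate}
\item[(i)] $g*g\lesssim g$, \ $g\lesssim G\lesssim g$ \ and \ $g\lesssim G'\lesssim g$;
\item[(ii)] $g\lesssim F^{[p]}$ and $g\lesssim F'^{[p]}$;
\item[(iii)] the signed measure $D=G*G*U-G'*G'*U'$ satisfies $|D|\lesssim g$.
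\end{enumerate}
Then $\cR(F)\simeq\cR(F')$.
\end{prop}

\begin{proof}
Replacing $F,F'$ by $F^{[p]},F'^{[p]}$ changes $D$ to $pD+(1-p)(G*G-G'*G')$, which still satisfies (iii). By~\eqref{eq:thin}, we may therefore assume that $g\lesssim F$ and $g\lesssim F'$.

Let $D=D^+-D^-$ be the Jordan decomposition. For small $q>0$, we have $q^2D^-\le qG\le F/2$ and $q^2D^+\le qG'\le F'/2$. Apply Lemma~\ref{lem:select} to $F$ with the pair $(q^2D^-,qG)$, and to $F'$ with the pair $(q^2D^+,qG')$. The resulting renewal measures are
\[ \delta_0+q^2(D^-+G*G*U)\qquad\text{and}\qquad\delta_0+q^2(D^++G'*G'*U'). \]
These are equal, so $\cR(F)$ and $\cR(F')$ are isomorphic to the same rich tiling.
\end{proof}

\section{From Markov processes to tilings}\label{sec:reduction}

In this section, $X$ is a non-constant Markov process with $\beta(t)\to0$, reversible in the symmetric setting. In particular, $X$ is ergodic. The \textbf{noise} $N$ is an independent Poisson point process of unit intensity on $\R^2$. The first coordinate is time, the restriction of $N$ to $I$ is its part over $I$, and reflection acts by $(t,h)\mapsto(-t,-h)$. We first show that $X$ can produce the noise by itself, and then use the noise to cut $X$ into independent tiles.

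\begin{prop}\label{prop:absorb}
$X\simeq(X,N)$.
\end{prop}

A \textbf{marker process of range $r$} is a point process of finite positive intensity of the form
\[ M=\{t:(\theta_tX)|_{(-r,r)}\in\Sigma\}, \]
where $\Sigma$ is a Borel set, reflection-invariant in the symmetric setting. The \textbf{window} at $m\in M$ is $(\theta_mX)|_{(-r-1,r+1)}$. The \textbf{frame} of a gap of $M$ consists of its length and the windows at its two ends. Its \textbf{filling} is the restriction of $X$ to the gap, seen from the midpoint. The next lemma is our substitute for the strong Markov property.

\begin{lemma}\label{lem:markers}
Given $M$ and the windows at all its points, the fillings are independent, and the law $Q_b$ of each depends only on its frame $b$.
\end{lemma}

\begin{proof}
Consider the measure $\E\sum_{m\in M\cap(0,1/2)}\delta_{(m,X)}$, normalized to be a probability measure. Under it, $m$ is independent of $\theta_mX$, which has the Palm law. Put $t=r+\frac12$. The set $M\cap(0,\frac12)$ is determined by $X|_{(-\infty,t]}$. So, under this measure, $X|_{[t,\infty)}$ and $(m,X|_{(-\infty,t]})$ are conditionally independent given $X_t$.

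The time $t$ lies within $r+1$ of $m$. Conditioning further on $m$ and on the two parts of its window, before and after $t$, we see that $X|_{(-\infty,m+r+1)}$ and $X|_{(m-r-1,\infty)}$ are conditionally independent given $m$ and its window. Thus, under the Palm law, $X|_{(-\infty,r+1)}$ and $X|_{(-r-1,\infty)}$ are conditionally independent given the window at $0$.

The first of these restrictions determines all gaps to the left of $0$, with their frames and fillings, and the second determines those to the right. Hence the triples (length, filling, window at the right end) form a stationary Markov chain whose transitions depend only on the current window. Disintegrating its kernel with respect to the next length and window proves the lemma under the Palm law. Passing to the stationary law involves only $M$.
\end{proof}

In the symmetric setting, we choose $Q$ so that $Q_{\rho b}=\rho Q_b$.

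\begin{proof}[Proof of Proposition~\ref{prop:absorb}]
We look for gaps whose fillings can be resampled from a non-atomic law.

\smallskip\emph{Step 1: a marker process exists.}
Take a bounded continuous $f$ such that $f(X_0)$ is not constant, and put $Y_t=\int_{t-1}^{t+1}f(X_s)\,ds$. By the area formula for Lipschitz functions,
\[ \int_\R\E\,\#\{t\in[0,1]:Y_t=c\}\,dc=\E|f(X_1)-f(X_{-1})| . \]
The right side is finite. It is positive, as otherwise $f(X_{2n})=f(X_0)$ for all $n$, contrary to mixing. So some level set of $Y$ has finite positive intensity. In the symmetric setting, replace the corresponding set $\Sigma$ by $\Sigma\cup\rho\Sigma$. We obtain a marker process $M_0$ of range $1$.

\smallskip\emph{Step 2: the outside does not reduce the inside to countably many possibilities.}
We claim that there are $L,\eps>0$ such that
\begin{equation}\label{eq:countable}
\Pr\big(X|_{(-L,L)}\in\{\zeta_1,\zeta_2,\dots\}\big)\le1-\eps
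\end{equation}
whenever the $\zeta_i$ are measurable functions of the \emph{outside}, by which we mean $X|_{\R\setminus(-L,L)}$.

Let $2\eps$ be the probability that $M_0$ meets $(0,1)$, and on this event let $\xi$ be its first point there. Then $\xi$ is a function of $X|_{(-2,2)}$, and it has no atoms by stationarity. The joint law of $X|_{(-2,2)}$ and the outside is within $3\beta(L-2)$ of the product law. Choose $L$ so that this is at most $\eps$. Under the product law, with probability $2\eps$ the point $\xi$ exists and differs from the countably many values computed from the $\zeta_i$. This proves~\eqref{eq:countable}.

\smallskip\emph{Step 3: sparse markers.}
For some integer $r\ge1$, the law of $X|_{(-r,r)}$ under the Palm law of $M_0$ is not purely atomic. Otherwise, $X|_{(-L,L)}$ would almost surely be one of countably many functions of the first point of $M_0$ after $L+1$. That point is determined by the outside, so this would contradict~\eqref{eq:countable}.

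There are therefore sets of paths on $(-r,r)$, which we may take reflection-invariant, of arbitrarily small positive Palm probability. Keeping the points of $M_0$ whose surroundings lie in such a set, we get a marker process $M$ of range $r$ and intensity less than $\eps/(4L+2r+2)$.

\smallskip\emph{Step 4: good gaps.}
Call a gap of $M$ with frame $b$ \emph{good} if its filling is not an atom of $Q_b$ and, in the symmetric setting, is not fixed by reflection. Let $E$ be the event that $M$ has no point in $[-L-r-1,L+r+1]$ and no gap has its midpoint in $[-L,L]$. Then $\Pr(E)>1-\eps$.

On $E$, a single gap covers $(-L,L)$, and its position and frame coincide with functions of the outside. If its filling is an atom of $Q_b$, then $X|_{(-L,L)}$ is one of countably many functions of the outside. If its filling is fixed by reflection, then $X|_{(-L,L)}$ is the mirror image, in the midpoint of the gap, of a part of the outside. By~\eqref{eq:countable}, the gap is good with positive probability. By ergodicity, there are infinitely many good gaps in both directions.

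\smallskip\emph{Step 5: recoding.}
Condition on $M$, the windows, the set of good gaps and the fillings of the other gaps. By Lemma~\ref{lem:markers}, the fillings of the good gaps are independent, with non-atomic laws depending only on their frames. Let $(b,z)$ be the frame and filling of a typical good gap, and let $u$ be an independent uniform variable on $[-1,1]$, negated by reflection. Lemma~\ref{lem:fibre} gives an isomorphism from the law of $(b,z)$ to the law of $(b,z,u)$ that preserves $b$.

Apply it to every good gap. The result is a path with the law of $X$, having almost surely the same markers, windows and good gaps, together with an independent uniform variable for each good gap. Next, partition $\R$ into the Voronoi cells of the midpoints of the good gaps. Lemma~\ref{lem:fibre}, with $b$ the position of a cell relative to the corresponding midpoint, converts each uniform variable bijectively into a sample of the noise over its cell. The output has the law of $(X,N)$. Both operations are invertible, and they and their inverses act on bounded pieces that are located finitarily.
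\end{proof}

\begin{prop}\label{prop:cuts}
There are $a,\lambda>0$ and a jump distribution $F$ on $[2a,\infty)$ such that $(X,N)\simeq\cR(F)$. Its renewal measure is $\delta_0+u(t)\,dt$, where $u$ is bounded and
\[ u(t)=\lambda+O(\beta(t-2a))\qquad\text{for }t\ge4a. \]
\end{prop}

\begin{proof}
We begin with a standard construction of a small set. Choose $a$ with $\beta(a)<1/32$. Let $k(x,y)$ be the density, with respect to $\pi\otimes\pi$, of the absolutely continuous part of the law of $(X_0,X_a)$. The set $\{k<\frac12\}$ has product measure at most $2\beta(a)$. Let $S_0$ be the set of states $x$ for which both $\{k(x,\cdot)<\frac12\}$ and $\{k(\cdot,x)<\frac12\}$ have $\pi$-measure at most $\frac14$. Then $\pi(S_0)\ge1-16\beta(a)>\frac12$. In the symmetric setting, replace $S_0$ by $S_0\cap\sigma S_0$, which still has positive measure.

For $x,y\in S_0$, we have $\int k(x,z)k(z,y)\,\pi(dz)\ge\frac18$. By the Markov property, the law of $(X_{-a},X_a)$ dominates $\frac18\,\pi|_{S_0}\otimes\pi|_{S_0}$. Let $s(x,y)\in[0,1]$ be the density of the latter measure with respect to the former. In the symmetric setting, both measures are invariant under $(x,y)\mapsto(\sigma y,\sigma x)$, and we take $s$ to be invariant too. Write $s_t=s(X_{t-a},X_{t+a})$.

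Call a point $(t,h)$ of $N$ \emph{low} if $|h|\le1$. Call $t$ a \emph{cut} if $N$ has a point $(t,h)$ with $|h|\le s_t$ and no other low point over $(t-2a,t+2a)$. Almost surely, cuts are more than $2a$ apart, and $X$ is continuous at $t\pm a$ for every cut $t$. Their intensity is $\lambda=2e^{-8a}\,\E s_0>0$. The \emph{core} of a cut consists of $(\theta_tX)|_{(-a,a)}$ and $h$.

By the Mecke formula, the Palm law of the cuts is as follows. The law of $X$ is weighted by $s_0$; given $X$, the height $h$ is uniform on $[-s_0,s_0]$; and the rest of $N$ is independent noise, conditioned to have no low point over $(-2a,2a)$. The weighting makes $X_{-a}$ and $X_a$ independent. By the Markov property,
\[ \Xi^-=\big(X|_{(-\infty,-a]},N|_{(-\infty,0)}\big)\qquad\text{and}\qquad\Xi^+=\big(X|_{[a,\infty)},N|_{(0,\infty)}\big) \]
are independent, and the law of the core given both depends only on $b=(X_{-a},X_a)$. Because of $h$, this law is non-atomic and the core is not fixed by reflection. So Lemma~\ref{lem:fibre} recodes the core, given $b$, as a pair $(u^-,u^+)$ of independent uniform variables on $[-1,1]$, on which reflection acts by $(u^-,u^+)\mapsto(-u^+,-u^-)$. The four objects $\Xi^-,u^-,u^+,\Xi^+$ are independent.

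Recode every core in this way. Label the gap between consecutive cuts $t<t'$ with $N|_{(t,t')}$, $X|_{(t+a,t'-a)}$, the variable $u^+$ of $t$ and the variable $u^-$ of $t'$. Two adjacent tiles determine the core between them, so this is a finitary isomorphism onto its image. Under the Palm law, the tiles to the right of $0$ are functions of $(u^+,\Xi^+)$, and those to the left are functions of $(\Xi^-,u^-)$. A stationary sequence whose past and future are independent is i.i.d. Thus the image is a tiling, and the uniform variables make it rich.

Finally, the Mecke formula for pairs shows that the renewal density vanishes on $(0,2a)$ and that, for $t>2a$,
\[ \lambda u(t)=4\,\Pr\big(\text{no low point over }(-2a,2a)\cup(t-2a,t+2a)\big)\,\E[s_0s_t]. \]
This is bounded. For $t\ge4a$, the probability equals $e^{-16a}$ and $|\E[s_0s_t]-(\E s_0)^2|\le\beta(t-2a)$.
\end{proof}

\begin{cor}\label{cor:renewal}
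If $F$ is spread out, then in both settings the stationary renewal point process with jump distribution $F$ is finitarily isomorphic to $\cR(F)$.
\end{cor}

\begin{proof}
Apply Proposition~\ref{prop:absorb} to the encoding $Z$. Labelling each gap with the noise over it turns the pair into a rich tiling with jump distribution $F$.
\end{proof}

Corollary~\ref{cor:torenewal} follows from the last three results, since the distribution $F$ in Proposition~\ref{prop:cuts} is dominated by $u(t)\,dt$.

\section{Proofs of Theorems~\ref{thm:markov} and~\ref{thm:reflection}}\label{sec:exp}

\begin{proof}[Proof of Theorem~\ref{thm:markov}]
Clearly (a) implies (b).

\smallskip\emph{(b) implies (c).}
Let $X=\varphi(\Pi)$, with $\Pi$ Poisson and $\varphi$ finitary. By Lemma~\ref{lem:local}, there is an event $D$ of positive probability, determined by $\Pi|_{(-r,r)}$, on which $X_0$ is a function of $\Pi|_{(-r,r)}$. Put $\mu=\Pr(X_0\in\cdot\,,D)$ and $\tau=2r$. By the independence properties of $\Pi$, the law of $(X_0,X_\tau)$ dominates $\mu\otimes\mu$. Let $s\in[0,1]$ be the density of $\mu\otimes\mu$ with respect to this law. By Lemma~\ref{lem:local} again, there are $\eps,R>0$ and an event $E$ of positive probability, determined by $\Pi|_{(-R,R)}$, on which $s(X_0,X_\tau)\ge\eps$.

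Let $(\Pi',X')$ be an independent copy of $(\Pi,X)$. For each $k\ge0$, toss a coin with success probability $s(X_{k\tau},X_{(k+1)\tau})$, and likewise for $X'$, all conditionally independently. Given the path up to time $k\tau$, the earlier coins and a success of the $k$-th coin, $X_{(k+1)\tau}$ has law $\mu/\|\mu\|$.

Let $K$ be the first $k$ for which both coins succeed. At time $(K+1)\tau$, both processes restart from the same law, independently of the history. Hence $(X_0,X_{n\tau})$ and $(X_0,X'_{n\tau})$ have the same law on $\{K<n\}$. The second pair has law $\pi\otimes\pi$, so $\beta(n\tau)\le\Pr(K\ge n)$. If $j$ is an integer with $j\tau\ge2R$, then the translates of $E$ by multiples of $j\tau$ are independent, and so
\[ \Pr(K\ge n)\le\big(1-\eps^2\Pr(E)^2\big)^{\lfloor n/j\rfloor}. \]
As $\beta$ is non-increasing, (c) follows.

\smallskip\emph{(c) implies (a).}
We work in the symmetric setting if $X$ is reversible, and in the plain setting otherwise. By Propositions~\ref{prop:absorb} and~\ref{prop:cuts}, $X\simeq\cR(F)$, where $F$ is supported on $[2a,\infty)$ and its renewal density satisfies $|u(t)-\lambda|\le Ce^{-2ct}$ for some $C,c>0$ and all $t>0$. Let $F'$ be the exponential distribution of mean one, so that $U'=\delta_0+\Leb$. We verify the hypotheses of Proposition~\ref{prop:compare}.

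Choose $t_0\ge1$ with $u\ge\lambda/2$ on $[t_0,\infty)$, and set
\[ g=t^{-2}e^{-ct}\1_{\{t\ge t_0\}}\,dt,\qquad G=g,\qquad G'=\sqrt\lambda\,g . \]
Condition (i) holds because $\int_1^{t-1}x^{-2}(t-x)^{-2}\,dx=O(t^{-2})$.

For (ii), take $p\le c$ with $(1-p)^{1/(2a)}\ge e^{-c}$. Since $F^{*n}$ is supported on $[2an,\infty)$,
\[ F^{[p]}\ge p(1-p)^{t/(2a)}u(t)\,dt\ge pe^{-ct}u(t)\,dt,\qquad\text{while}\qquad F'^{[p]}=pe^{-pt}\,dt . \]
Both measures dominate a positive multiple of $g$.

For (iii), we have $D=g*g*(U-\lambda U')$ and $|U-\lambda U'|\lesssim\delta_0+e^{-2ct}dt$. The convolution of $g$ with $e^{-2ct}dt$ vanishes before $t_0$, and afterwards has density
\[ e^{-ct}\int_0^{t-t_0}(t-x)^{-2}e^{-cx}\,dx=O(t^{-2}e^{-ct}). \]
Thus $|D|\lesssim g$, and we conclude that $X\simeq\cR(F')$.

The encoding $Z$ of a Poisson point process of any intensity is reversible and satisfies (b), hence (c). So it too is isomorphic to $\cR(F')$, in either setting. This proves (a) and the final assertion of the theorem.
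\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reflection}]
By Theorem~\ref{thm:spinka}, the encoding $Z$ of the renewal point process satisfies (b). It is reversible, so Theorem~\ref{thm:markov} gives an isometry-equivariant isomorphism.
\end{proof}

\section{Renewal point processes with heavy tails}\label{sec:heavy}

Fix a profile $\gamma$. For a jump distribution $F$, write $\lambda$ for the reciprocal of its mean, and put
\[ \nu=\lambda F,\qquad e(t)=\nu((t,\infty)),\qquad J=e(t)\,dt+\lambda\delta_0-\nu . \]
Thus $e(t)$ is the intensity of gaps longer than $t$, and~\eqref{eq:invariant} reads $e'=e+O(\gamma)$. In this section, primes refer to $X'$ and never denote derivatives. The Laplace transforms satisfy $\hat J(0)=1$ and
\begin{equation}\label{eq:laplace}
\hat J(s)=\lambda\,\frac{1+s}{s}\,\big(1-\hat F(s)\big)\qquad(s\ne0,\ \operatorname{Re}s\ge0).
\end{equation}

\subsection{Two convolution algebras}
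Let $\Gamma(t)=(1+t)\gamma(t)$, so that $\int_t^\infty\gamma=O(\Gamma(t))$ and $\Gamma^2\le\gamma$. Let $v$ denote either $\gamma$ or $\Gamma$. Then $v$ is decreasing, $v(t+1)/v(t)\to1$, and $ve^\psi$ is integrable. Since $\psi$ is subadditive,
\begin{equation}\label{eq:weight}
v(y)\le2^\kappa e^{\psi(x)}v(x+y)\qquad\text{for }0\le x\le y.
\end{equation}
Let $\cA_v$ be the Banach space of complex measures $a$ on $[0,\infty)$ for which
\[ \|a\|_v:=\sup_{n\ge0}\frac{|a|([n,n+1))}{v(n)}<\infty . \]
The norm $|a|_\psi:=\int e^\psi\,d|a|$ is submultiplicative and at most $C\|a\|_v$. Splitting a convolution according to which variable is smaller and using~\eqref{eq:weight}, we obtain
\begin{equation}\label{eq:product}
\|a*b\|_v\le C\big(|a|_\psi\|b\|_v+\|a\|_v|b|_\psi\big).
\end{equation}
So $\cA_v$ is a unital commutative Banach algebra under an equivalent norm. The same splitting gives the pointwise bound
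\begin{equation}\label{eq:pointwise}
\int_{[0,t]}\gamma(t-x)\,|a|(dx)\le C\|a\|_\gamma\,\gamma(t).
\end{equation}

\begin{lemma}\label{lem:wiener}
\textup{(1)} If $H\in\cA_\gamma$ and $\|H\|<1$, then $\sum_{n\ge0}H^{*n}\in\cA_\gamma$.

\textup{(2)} If $F\in\cA_\gamma$ is a spread-out jump distribution, then $J$ is invertible in $\cA_\Gamma$.
\end{lemma}

\begin{proof}
Let $\chi$ be a character of $\cA_v$. By~\eqref{eq:product}, $\|a^{*2n}\|_v\le2C|a|_\psi^n\|a^{*n}\|_v$. So the spectral radius of $a$, and hence $|\chi(a)|$, is at most $|a|_\psi$. If $a$ is supported on $[0,L]$, then
\[ |\chi(a)|^n\le|a^{*n}|_\psi\le e^{\psi(nL)}\|a\|^n, \]
and $\psi(t)=o(t)$ gives $|\chi(a)|\le\|a\|$. Truncations converge in $|\cdot|_\psi$, so this bound holds for every $a\in\cA_v$. This proves (1).

For (2), note that $J\in\cA_\Gamma$. By the bound just proved, $\chi$ extends to a character of the algebra of all finite measures on $[0,\infty)$. We must show that $\chi(J)\ne0$.

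If $\chi$ does not vanish on the ideal $L^1[0,\infty)$, then it is the Laplace transform at some $s$ with $\operatorname{Re}s\ge0$. For $s\ne0$, the equality $\hat F(s)=1$ would force $F$ to have countable support. Hence $\chi(J)\ne0$ by~\eqref{eq:laplace} and $\hat J(0)=1$. If $\chi$ vanishes on $L^1[0,\infty)$, then $\chi(J)=\lambda(1-\chi(F))$. Here $|\chi(F)|^n$ is at most the mass of the singular part of $F^{*n}$, which is less than one for some $n$.
\end{proof}

\subsection{Sufficiency}
\begin{proof}[Proof of the `if' part of Theorem~\ref{thm:heavy}]
We work in the symmetric setting. By Corollary~\ref{cor:renewal}, it suffices to show that $\cR(F)\simeq\cR(F')$.

Taking differences in~\eqref{eq:invariant} shows that $F'\in\cA_\gamma$. It also shows that, for some $c,C>0$, every integer $L$ and all sufficiently large $t$,
\[ \nu'((t,t+L])\ge(cL-C)\gamma(t). \]
Fix $L$ with $cL>C$. Since $F'$ is spread out, some convolution power of it dominates a multiple of Lebesgue measure on an interval, and a higher power does so on an interval of length $L$. One more convolution with $F'$ gives a measure dominating a positive multiple of
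\[ g:=\gamma(t)\1_{\{t\ge t_0\}}\,dt, \]
for $t_0$ large enough. The same holds for $F$, and we fix a $t_0$ that works for both. By~\eqref{eq:pointwise},
\begin{equation}\label{eq:g}
|a|*g\le C\|a\|_\gamma\,g\qquad\text{for all }a\in\cA_\gamma .
\end{equation}

For $x\in[0,1]$, let $\nu_x=(1-x)\nu+x\nu'$, and let $F_x$ be its normalization. As $\int t\,\nu_x(dt)=1$, the objects $\lambda_x,e_x,J_x$ associated with $F_x$ are affine in $x$. Each $F_x$ dominates a multiple of $F$ or of $F'$. It is therefore spread out and satisfies $g\lesssim F_x^{[1/2]}$. By~\eqref{eq:invariant}, the measure $\Delta=J_1-J_0$ belongs to $\cA_\gamma$, and it has total mass zero.

Fix $x$. By Lemma~\ref{lem:wiener}, $B=\Delta*J_x^{-1}$ is a real measure in $\cA_\Gamma$. We claim that $B\in\cA_\gamma$. Write $\partial a=t\,a(dt)$; this is a derivation of the convolution algebra of locally finite measures on $[0,\infty)$. It suffices to show that $\partial B\in\cA_\Gamma$. Applying $\partial$ to $J_x*B=\Delta$ gives
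\[ \partial B=J_x^{-1}*\partial\Delta-J_x^{-1}*J_x^{-1}*(\Delta*\partial J_x). \]
Both $\partial\Delta$ and $\partial\nu_x$ lie in $\cA_\Gamma$. Integration by parts gives
\[ \partial J_x=\Leb*\big(e_x(t)\,dt-\partial\nu_x\big)-\partial\nu_x . \]
Moreover, $\Delta*\Leb$ has density $\Delta([0,t])=-\Delta((t,\infty))=O(\Gamma(t))$, so it lies in $\cA_\Gamma$. Hence $\Delta*\partial J_x\in\cA_\Gamma$, and the claim follows.

For $y$ close to $x$, the binomial series gives a real square root $S\in\cA_\gamma$ of
\[ J_y*J_x^{-1}=\delta_0+(y-x)B, \]
with $\|S-\delta_0\|_\gamma\to0$ as $y\to x$. By~\eqref{eq:g}, we have $g/2\le g*S\le2g$ when $y$ is close enough to $x$. Put $G=\lambda_x^{-1/2}g$ and $G'=\lambda_y^{-1/2}g*S$. By~\eqref{eq:laplace}, the Laplace transform of $U_x/\lambda_x$ is $(1+s)/(s\hat J_x(s))$, and likewise for $y$. Consequently,
\[ G*G*U_x=G'*G'*U_y . \]
Since $g*g\lesssim g$ by~\eqref{eq:g}, Proposition~\ref{prop:compare} yields $\cR(F_x)\simeq\cR(F_y)$. The isomorphism class of $\cR(F_x)$ is thus locally constant on $[0,1]$, and hence constant.
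\end{proof}

\subsection{Necessity}
\begin{proof}[Proof of the `only if' part of Theorem~\ref{thm:heavy}]
Couple $X$ and $X'$ through a finitary isomorphism in the plain setting. We will match the long gaps of the two processes, up to an exceptional set of intensity $O(\gamma)$.

\smallskip\emph{Step 1: $F'$ is spread out.}
By Lemma~\ref{lem:local}, there is an event $D$ of positive probability, determined by $X|_{(-r,r)}$, on which $X'$ meets $(0,1)$ and its first point there is a function of $X|_{(-r,r)}$. By stationarity, the law of this point is absolutely continuous. Take $t$ with $\beta(t-2r)<\Pr(D)^2$, where $\beta$ refers to the encoding of $X$. Comparing $X|_{(-r,r)}$ and $(\theta_tX)|_{(-r,r)}$ with independent copies, we see that for each Lebesgue-null set, with positive probability $X'$ has two points whose distance is not in that set. If all convolution powers of $F'$ were singular, a single null set would almost surely contain all such distances.

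\smallskip\emph{Step 2: margins.}
Apply Lemma~\ref{lem:local} under the Palm law of $X$. We obtain $k\ge1$ and a set $P\subset(0,\infty)^k$ with $F^{\otimes k}(P)>0$ and the following property. Almost surely, whenever the lengths of $k$ consecutive gaps of $X$ form an element of $P$, the open interval that they span contains a point of $X'$. Call such a block of gaps a \emph{pattern}. Define patterns of $X'$ in the same way, using the inverse map. We may assume that all patterns have total length at most some $L$.

To define the \emph{margin} of a gap, read the gaps to its right in consecutive blocks of $k$, and stop after the first block that is a pattern. The margin consists of the gaps read, and their number is a stopping time of finite mean. A gap of $X'$ cannot contain a pattern of $X$. Therefore:
\begin{equation}\label{eq:margin}
\text{if two gaps of $X$ meet the same gap of $X'$, the later is in the margin of the earlier.}
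\end{equation}
The same holds with the two processes exchanged.

Under the Palm law of $X$, let $I_0,I_1,\dots$ be the gaps to the right of the origin, and let $S_j=|I_0|+\dots+|I_j|$. Define
\[ W=\sum_{j\ge0}\Pr\big(S_j\in\cdot\,,\ I_1,\dots,I_j\text{ are in the margin of }I_0\big). \]
Let $H\le F^{*k}$ be the length measure of blocks that are not patterns. Then $\|H\|<1$ and
\[ W\le F*\sum_{n\ge0}H^{*n}*\sum_{i=0}^kF^{*i}, \]
so $W\in\cA_\gamma$ by Lemma~\ref{lem:wiener}.

\smallskip\emph{Step 3: $F'\in\cA_\gamma$.}
Consider the gaps $I'$ of $X'$ with length in $[n,n+1)$ that are immediately preceded and followed by patterns. Their intensity is a fixed positive multiple of $F'([n,n+1))$. The two patterns contain points of $X$, so the gaps $I_0,\dots,I_m$ of $X$ that meet $I'$ have total length in $[n,n+1+2L]$. By~\eqref{eq:margin}, $I_1,\dots,I_m$ are in the margin of $I_0$. For $n>1+2L$, the pair $(I_0,m)$ determines $I'$, since $I'$ fills more than half of the span of these gaps. Hence
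\[ F'([n,n+1))\le C\,W([n,n+1+2L])=O(\gamma(n)). \]

\smallskip\emph{Step 4: counting long gaps.}
Call a gap \emph{long} if its length exceeds $t$. We divide the long gaps of $X'$ into three classes.

The first class consists of those whose margin contains a long gap. By Wald's identity, its intensity is $O(e'(t)^2)$. By Step~3, this is $O(\Gamma(t)^2)=O(\gamma(t))$.

The second class consists of the remaining ones that meet a long gap of $X$. By~\eqref{eq:margin} with the processes exchanged, no two of them meet the same gap of $X$. Their intensity is therefore at most $e(t)$.

The third class consists of all the others. Let $I'$ be one of them, and let $I_0,\dots,I_m$ be the gaps of $X$ that meet it. None of these is long, while their total length exceeds $t$. So for some $j\ge1$, the gap $I_j$ is in the margin of $I_0$, with $S_{j-1}\le t<S_j$ and $|I_j|\le t$. The map $I'\mapsto I_0$ is injective, because the left endpoints of distinct long gaps are more than $t$ apart. Whether $I_j$ is in the margin is determined by $I_1,\dots,I_{j-1}$. The intensity of the third class is thus at most
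\[ \lambda\,(W\otimes F)\{(x,y):x,y\le t<x+y\}\le C\sum_{\substack{0\le i\le j\le t\\ i+j>t-2}}\gamma(i)\gamma(j). \]
For each $i$, there are at most $i+3$ values of $j$, and~\eqref{eq:weight} bounds each term by $C(1+i)^{-\kappa}\gamma(t)$. Since $\kappa>2$, the sum is $O(\gamma(t))$.

Altogether, $e'\le e+O(\gamma)$. Steps 2 and 4 used nothing about the jump distributions except that both lie in $\cA_\gamma$. We may therefore exchange $X$ and $X'$ to get the reverse inequality.
\end{proof}

\section{Proof of Theorem~\ref{thm:example}}\label{sec:example}

We work in the plain setting. Let $\dots<x_i<x_{i+1}<\dots$ be the points of a Poisson point process of unit intensity. Attach to them independent variables $V_i$ and $K_i$, with $V_i$ uniform on $[0,1]$ and $\Pr(K_i=k)=2^{-k}$ for $k\ge1$. Let $X$ be the process in which $x_i$ has the mark $V_{i+K_i}$. We call $x_{i+K_i}$ the \emph{source} of $x_i$.

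Erasing the marks is a finitary factor map from $X$ to a Poisson point process. Conversely, $X$ is a finitary factor of the points decorated with $(V_i,K_i)$, and by Corollary~\ref{cor:renewal} these form a finitary factor of a Poisson point process.

The distance from a point to its source is exponential with mean $2$. So the expected number of points in $(-\infty,0]$ with source in $[t,\infty)$ is $2e^{-t/2}$. If there is no such point, resampling the decorated process on $[t,\infty)$ does not change $X|_{(-\infty,0]}$. Hence $\beta(t)\le2e^{-t/2}$.

Suppose now that $X$ is finitarily isomorphic to a Poisson point process $\Pi$, and couple them accordingly. Let $\xi$ be the mark of the first point of $X$ in $(0,1)$, when there is one. By Lemma~\ref{lem:local}, there is an event $D$ of positive probability, determined by $\Pi|_{(-r,r)}$, on which $\xi$ exists and is a function of $\Pi|_{(-r,r)}$. By the same lemma for the inverse map, $D$ almost surely contains an event $A$ of positive probability determined by $X|_{(-R,R)}$, for some $R\ge\max\{r,1\}$.

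Fix $t>2R$, and let $A_t$ and $\xi_t$ be the corresponding objects for $\theta_tX$. On $A\cap A_t$, the marks $\xi$ and $\xi_t$ are computed from independent parts of $\Pi$. As the law of a mark is non-atomic,
\begin{equation}\label{eq:norepeat}
\Pr(A\cap A_t\cap\{\xi=\xi_t\})=0 .
\end{equation}

We show that this probability is in fact positive. The restriction of $X$ to a bounded set is described by the locations of its points, their partition into classes with equal marks, and the values on the classes. Given the locations and the partition, the values are i.i.d.\ uniform. Given the locations, every partition has positive probability, because the points may choose any prescribed sources beyond the set.

Take two independent copies of $X|_{(-R,R)}$, each conditioned on the existence of $\xi$. In the second copy, replace the value $\xi$, throughout its class, by the value of $\xi$ in the first copy. Let $Q$ be the law of the resulting pair. By the preceding paragraph, $Q$ is absolutely continuous with respect to the law of $\big(X|_{(-R,R)},(\theta_tX)|_{(-R,R)}\big)$. Under $Q$, the two values of $\xi$ agree, and given this value the two configurations are independent and identically distributed. Therefore
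\[ Q(A\times A)=\int_0^1\Pr(A\mid\xi=w)^2\,dw>0 , \]
which contradicts~\eqref{eq:norepeat}. \qed

\end{document}
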